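\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage}

\newcommand{\riem}{\Sigma}
\newcommand{\Hg}{\mathbb{H}_g}
\newcommand{\Lg}{\mathbb{L}_g}
\newcommand{\Ag}{\mathsf{A}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Algebraic equations in the periods of Riemann surfaces and the kernel of the Schiffer operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider polynomial equations in the entries of the period matrix of a compact Riemann surface of genus $g$. We show that any $g-2$ equations with a solution in the Siegel upper half-space have a solution which is a period matrix, and that the surfaces so obtained are dense in moduli space. Under a condition at one boundary point, the same holds for up to $3g-3$ equations. Both numbers are optimal. The results extend to equations involving periods and moduli together.

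We apply this to the Schiffer operator of a surface cut into two connected pieces by quasicircles. Every pair of dimensions $(k_1,k_2)$ for its kernel and cokernel which the classical constraints allow does occur, provided that $k_1k_2\leq 3g-3$. This answers a question of Schippers and Staubach: we determine exactly when these dimensions are topological invariants.
\end{abstract}

\maketitle

\begin{section}{Introduction}
\begin{subsection}{Literature and statement of results}

The subject of this paper is the solvability of algebraic equations in the periods of a compact Riemann surface. It arises from a question about an integral operator of Schiffer, which governs the scattering of harmonic one-forms across a system of curves \cite{SS1,SS2}.

Suppose that $n$ disjoint quasicircles cut a compact Riemann surface $\mathscr{R}$ of genus $g$ into connected surfaces $\riem_1$ and $\riem_2$, of genus $g_1$ and $g_2$. Write $\mathscr{G}$ for Green's function of $\mathscr{R}$, and $\mathcal{A}(\riem_k)$ for the $L^2$ holomorphic one-forms on $\riem_k$. The Schiffer operator is
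\begin{align*}
 \mathbf{T}_{1,2}:\overline{\mathcal{A}(\riem_1)}&\rightarrow\mathcal{A}(\riem_2)\\
 \overline{\alpha}&\mapsto\frac{1}{\pi i}\iint_{\riem_1}\partial_z\partial_w\mathscr{G}(w;z,q)\wedge_w\overline{\alpha(w)}.
\end{align*}
On the sphere it is an isomorphism \cite{NY}. E. Schippers and W. Staubach \cite{SS1} proved that in general it is Fredholm of index $g_1-g_2$, and asked whether the dimensions of its kernel and cokernel are separately topological invariants. In a suitable homology basis these dimensions are $g_1-r$ and $g_2-r$, where $r$ is the rank of a $g_1\times g_2$ block of the period matrix. So one must decide whether certain determinantal equations can be satisfied by the periods of a Riemann surface.

Period matrices form a transcendental subset of dimension $3g-3$ of the Siegel upper half-space $\Hg$, which has dimension $g(g+1)/2$. A count of dimensions does not settle such questions. For example, no period matrix satisfies the $g-1$ equations
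\begin{equation}\label{eq:wirtinger}
 \tau_{12}=\tau_{13}=\cdots=\tau_{1g}=0,
\end{equation}
by the theorem of Haupt and Wirtinger \cite{Gerstenhaber}. O. Haupt \cite{Haupt} determined when the periods of one differential can be prescribed. M. Kapovich \cite{Kapovich} gave a proof based on Ratner's theorem, and R. D\'eev \cite{Deev} treated generic pairs and triples of differentials.

There are also density theorems for intersections with the translates of a subvariety by all \emph{rational} symplectic matrices \cite{CP,BKU,ES,KU,Likelihood}. These do not apply when the equations are fixed and only the homology basis may change. Indeed, rational translates of \eqref{eq:wirtinger} do contain period matrices. For fixed equations the question belongs to the existential closedness problem, which for Shimura varieties was studied by S. Eterovi\'c and R. Zhao \cite{EZ}. They treated systems imposing no condition on the periods alone, and systems in which the periods are restricted to a totally geodesic subvariety. We know of no earlier result for arbitrary polynomial equations in the periods.\\

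In this paper we show that \eqref{eq:wirtinger} is a smallest system for which the count of dimensions fails. \emph{If $g-2$ polynomials in the $\tau_{ij}$ have a common zero in $\Hg$, then they have a common zero which is the period matrix of a compact Riemann surface, and such surfaces are dense in the moduli space $\mathcal{M}_g$} (Corollary \ref{co:nullstellensatz}). Nothing is assumed about the degrees or the coefficients.

We further show that \emph{the same conclusion holds for an irreducible variety $Z$ of codimension at most $3g-3$, if the closure of $Z\cap\Hg$ contains one sufficiently irrational boundary point} (Theorem \ref{th:surfaces}). It is enough to have a boundary matrix $\tau$ such that the kernel of $\im\tau$ is a line $\mathbb{R}u$, and no non-zero rational quadratic form vanishes at $(u,\tau u)$. For instance, any $3g-3$ entries above the diagonal can be prescribed at will, as long as the remaining positions form a connected graph. Both results follow from a theorem on equations in periods and moduli together (Theorem \ref{th:mixed}), which gives new cases of existential closedness for the moduli space of abelian varieties.\\

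Finally, we return to the Schiffer operator and prove an existence theorem of Brill-Noether type. \emph{Let $0\leq r\leq\min(g_1,g_2)$, with $r\geq1$ if $n=1$. If $(g_1-r)(g_2-r)\leq3g-3$, then a dense set of surfaces in $\mathcal{M}_g$ admit a splitting for which the kernel and cokernel have dimensions $g_1-r$ and $g_2-r$} (Theorem \ref{th:BN}). It follows that these dimensions are topological invariants precisely when $\min(g_1,g_2)=0$, or $n=\min(g_1,g_2)=1$. The genus two example computed in \cite{SS1} is of the second kind.\\

The proof uses Ratner's theorem and the Ax-Schanuel theorem of N. Mok, J. Pila and J. Tsimerman. The use of the latter to make intersections proper is taken from \cite{EZ,ES,KU}. The closure of the image of an algebraic subvariety of $\Hg$ was studied by E. Ullmo and A. Yafaev \cite{UY}, who applied Ratner's theorem in the totally geodesic case. Our description of a curve near the boundary is an elementary relative of the nilpotent orbit theorem \cite{Schmid} and of the rescaling argument of S.-T. Chan and Mok \cite{CM}. There are two new steps. One is the construction of dense unipotent trajectories asymptotic to an arbitrary variety of codimension at most $g-2$. The other is the passage from approximate to exact solutions by way of limits of algebraic cycles.
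\end{subsection}

\begin{subsection}{Outline}
Section \ref{se:prelim} fixes notation and states the results which we quote. In Section \ref{se:boundary} we attach a nilpotent matrix to each holomorphic curve leaving $\Hg$, and give two conditions under which a variety contains curves whose nilpotent matrix is generic. Section \ref{se:solvability} contains the solvability theorems. In Section \ref{se:Schiffer} we apply them to the Schiffer operator, and close with an example and the cases which remain open.
\end{subsection}

\begin{subsection}{Assumptions throughout the paper}
\begin{enumerate}
 \item $g\geq2$ and $d=g(g+1)/2$;
 \item varieties are complex algebraic, and subvarieties are Zariski closed;
 \item dimensions are complex, and closures and density refer to the ordinary topology, unless otherwise stated.
\end{enumerate}
\end{subsection}
\end{section}

\begin{section}{Preliminaries}\label{se:prelim}
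\begin{subsection}{The Siegel half-space and its boundary}\label{se:siegel}
Write vectors in $\mathbb{C}^{2g}$ as $(a,b)$ with $a,b\in\mathbb{C}^g$, and set
\[ \langle(a,b),(a',b')\rangle=a^tb'-b^ta',\qquad h(x,y)=i\langle x,\overline{y}\rangle. \]
Let $\Lg$ be the variety of Lagrangian subspaces of $\mathbb{C}^{2g}$. It is smooth and projective of dimension $d$. The symmetric matrices form a Zariski open subset, by identifying $\tau$ with $\{(a,\tau a)\}$. On this subspace $h$ is the form $2a^t(\im\tau)\overline{a}$, and $\Hg$ is the set of Lagrangians on which $h$ is positive definite.

The group $G=\mathrm{Sp}(2g,\mathbb{R})$ acts transitively on $\Hg$ and preserves the Bergman distance. In a suitable affine chart $\Hg$ is bounded, and this distance dominates a multiple of the Euclidean one. Hence for $z_m,z_m'\in\Hg$,
\begin{equation}\label{eq:same_limit}
 z_m\rightarrow F\text{ in }\Lg\ \text{ and }\ \dist(z_m,z_m')\rightarrow0\quad\Longrightarrow\quad z_m'\rightarrow F.
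\end{equation}

If $F\in\partial\Hg$, then $h$ is semi-definite on $F$ with kernel $F\cap\overline{F}$. This kernel is the complexification of a non-zero real isotropic subspace $I$, which we call the \emph{null space} of $F$. Choose real symplectic coordinates $a=(a_1,a_2)$, $b=(b_1,b_2)$ in which $I$ is the $b_1$-subspace. The Lagrangians near $F$ are then given by
\begin{equation}\label{eq:chart}
 -a_1=\sigma b_1+\zeta^ta_2,\qquad b_2=\zeta b_1+\kappa a_2,
\end{equation}
with $\sigma$ and $\kappa$ symmetric. At $F$ we have $\sigma=0$, $\zeta=0$ and $\im\kappa>0$. The Lagrangian \eqref{eq:chart} is in $\Hg$ if and only if $\left(\begin{smallmatrix}\sigma&\zeta^t\\ \zeta&\kappa\end{smallmatrix}\right)$ has positive definite imaginary part. In that case its matrix in the coordinates $(a,b)$ is
\begin{equation}\label{eq:tau}
 \tau=\begin{pmatrix}-\sigma^{-1}&-\sigma^{-1}\zeta^t\\-\zeta\sigma^{-1}&\kappa-\zeta\sigma^{-1}\zeta^t\end{pmatrix}.
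\end{equation}
\end{subsection}

\begin{subsection}{Moduli spaces and the Ax-Schanuel theorem}\label{se:moduli}
Let $\Lambda\subset\mathrm{Sp}(2g,\mathbb{Z})$ be the principal congruence subgroup of level three. The quotient $\Ag=\Lambda\backslash\Hg$ is a smooth quasi-projective variety, and the projection $\varpi:\Hg\rightarrow\Ag$ is a covering map.

We need only the following standard facts about special and weakly special subvarieties; see \cite{MO}. There are countably many special subvarieties of $\Ag$. A point lying on no proper one is called \emph{Hodge generic}. Since the symplectic group is simple, the only weakly special subvarieties through a Hodge generic point are the point itself and $\Ag$.

\begin{definition}
A \emph{solution} of a subvariety $X\subset\Lg\times\Ag$ is a point of $X$ of the form $(z,\varpi(z))$ with $z\in\Hg$.
\end{definition}

The solutions form an analytic set, cut out locally in $X$ by $d$ equations.

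\begin{theorem}[Ax-Schanuel theorem {\cite[Theorem 1.1]{MPT}}]
Let $X\subset\Lg\times\Ag$ be an irreducible subvariety, and let $U$ be an irreducible component of its set of solutions. If $\dim U>\dim X-d$, then the projection of $U$ to $\Ag$ lies in a proper weakly special subvariety.
\end{theorem}

\begin{corollary}\label{co:proper}
Let $X\subset\Lg\times\Ag$ have pure dimension $d+e$, where $e\in\mathbb{Z}$. At a solution $(z,w)$ with $w$ Hodge generic, the set of solutions has dimension $\max(e,0)$.
\end{corollary}
\begin{proof}
The dimension is at least $\max(e,0)$. A component of larger dimension through $(z,w)$ would project to a positive-dimensional subset of a proper weakly special subvariety through $w$, which is impossible.
\end{proof}

Fix a closed oriented surface of genus $g$ with a canonical homology basis. Let $\mathcal{T}_g$ be its Teichm\"uller space and $\Per:\mathcal{T}_g\rightarrow\Hg$ the period map. Every element of $\mathrm{Sp}(2g,\mathbb{Z})$ is induced by a change of marking. Let $\mathsf{J}\subset\Ag$ be the Zariski closure of the image of $\varpi\circ\Per$. This map factors through the moduli space of curves with level three structure, on which it is algebraic with finite fibres by Torelli's theorem. Thus $\mathsf{J}$ is irreducible of dimension $3g-3$, and $\varpi\circ\Per$ is a surjective local biholomorphism over a dense Zariski open subset $\mathsf{J}^\circ\subset\mathsf{J}$. The variety $\mathsf{J}$ lies in no proper special subvariety \cite{MO}.
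\end{subsection}

\begin{subsection}{Unipotent flows}
We identify the Lie algebra $\mathfrak{g}$ of $G$ with the symmetric square of $\mathbb{R}^{2g}$, by letting the product $xy$ act as
\[ u\mapsto\langle u,x\rangle y+\langle u,y\rangle x. \]
Then $[A,xy]=(Ax)y+x(Ay)$. The same formulas hold in the complexification $\mathfrak{g}_{\mathbb{C}}$. A subalgebra of $\mathfrak{g}$ is \emph{rational} if it is spanned by its rational elements. There are countably many of these.

\begin{definition}
An element of $\mathfrak{g}$ is \emph{generic} if it lies in no proper rational subalgebra.
\end{definition}

In particular $v^2$ is generic if no non-zero rational quadratic form vanishes at $v$. This is the case for almost every $v\in\mathbb{R}^{2g}$.

\begin{theorem}[Ratner \cite{Ratner}, Shah {\cite[Proposition 3.2]{Shah}}]\label{th:Ratner}
Let $N\in\mathfrak{g}$ be nilpotent, and let $L$ be the identity component of the real points of the smallest algebraic $\mathbb{Q}$-subgroup containing $\exp(\mathbb{R}N)$. Then the trajectory $\Lambda\exp(\lambda N)$, $\lambda\geq0$, is equidistributed in $\Lambda\backslash\Lambda L$. In particular, if $N$ is generic and $z\in\Hg$, then $\varpi(\exp(\lambda N)z)$ accumulates at every point of $\Ag$ as $\lambda\rightarrow+\infty$.
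\end{theorem}
\end{subsection}
\end{section}

\begin{section}{Algebraic varieties near the boundary}\label{se:boundary}
In this section $Z\subset\Lg$ is an irreducible subvariety which meets $\Hg$.

\begin{subsection}{Exits and unipotent trajectories}
\begin{definition}
An \emph{exit} of $Z$ is a holomorphic map $\varphi$ from a disk centred at $0$ into $Z$, such that $\varphi(s)\in\Hg$ for $\im s>0$ and $\varphi(0)\notin\Hg$.
\end{definition}

Let $I$ be the null space of $\varphi(0)$. For $u\in I\otimes\mathbb{C}$, choose $u(s)\in\varphi(s)$ holomorphic in $s$ with $u(0)=u$, and put
\begin{equation}\label{eq:Q}
 Q(u)=\langle u,u'(0)\rangle.
\end{equation}
This does not depend on the choice, because $\varphi(0)$ is isotropic. In the chart \eqref{eq:chart} we have $Q(u)=u^t\sigma'(0)u$.

For real $u\neq0$, the function $u^t\sigma(s)u$ vanishes at $0$ and has positive imaginary part when $\im s>0$. Its leading Taylor term must therefore be a positive multiple of $s$. So $Q$ is real and positive definite on $I$. For a $Q$-orthonormal basis $v_1,\ldots,v_\ell$ of $I$, we define the nilpotent element
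\[ N_\varphi=\tfrac12\left(v_1^2+\cdots+v_\ell^2\right)\in\mathfrak{g}. \]
We call the exit \emph{generic} if $N_\varphi$ is generic.

\begin{theorem}\label{th:exit_dense}
Let $\varphi$ be a generic exit and $w\in\Ag$. There is a sequence $s_m\rightarrow0$ with $\im s_m>0$ such that $\varpi(\varphi(s_m))\rightarrow w$.
\end{theorem}
\begin{proof}
Choose the coordinates in \eqref{eq:chart} so that $\sigma'(0)$ is the identity. Then $\exp(\lambda N_\varphi)$ acts by $\tau\mapsto\tau+\lambda E$, where $E=\left(\begin{smallmatrix}\mathrm{Id}&0\\0&0\end{smallmatrix}\right)$. Put $s=-1/t$. Since $\zeta(0)=0$, equation \eqref{eq:tau} gives
\[ \varphi(-1/t)=tE+\tau_*+O(1/|t|)\qquad\text{as }t\rightarrow\infty, \]
where the lower right block of the constant matrix $\tau_*$ is $\kappa(0)$. As $\im\kappa(0)>0$, we can fix $y>0$ so large that $z=iyE+\tau_*$ lies in $\Hg$. Then
\[ \exp(-\lambda N_\varphi)\,\varphi\big(-1/(\lambda+iy)\big)\rightarrow z\qquad\text{as }\lambda\rightarrow+\infty. \]
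Hence the distance from $\varphi(-1/(\lambda+iy))$ to $\exp(\lambda N_\varphi)z$ tends to zero. The claim follows from Theorem \ref{th:Ratner}.
\end{proof}

\begin{definition}
We say that $Z$ is \emph{unconfined} if, for every countable union $Y$ of proper subvarieties of $Z$, there is a generic exit $\varphi$ of $Z$ with $\varphi(0)\notin Y$.
\end{definition}

To produce exits we use two facts from real algebraic geometry \cite{BCR}. A semi-algebraic set $S$ is a finite union of connected semi-algebraic real-analytic manifolds, and $\mathrm{cl}(S)\setminus S$ has smaller dimension than $S$.

\begin{lemma}\label{le:exits}
Let $\nu:\tilde{Z}\rightarrow Z$ be a morphism from a smooth projective variety, and let $O=\nu^{-1}(\Hg)$. Let $B\subset\partial O$ be a semi-algebraic real-analytic hypersurface of $\tilde{Z}$. For almost every $p\in B$ there is a holomorphic map $\psi$ from a disk into $\tilde{Z}$ such that $\psi(0)=p$ and $\nu\circ\psi$ is an exit.
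\end{lemma}
\begin{proof}
The semi-algebraic set $\partial O$ has empty interior. So it coincides with $B$ near every $p\in B$ outside a subset of smaller dimension. Near such a point, one of the two sides of $B$ lies in $O$. In local coordinates, a complex line through $p$ transverse to $B$ meets $B$ in a real-analytic arc. Extend a regular parametrization of this arc holomorphically, and replace $s$ by $-s$ if necessary.
\end{proof}
\end{subsection}

\begin{subsection}{Varieties of small codimension}
We will cut $Z$ by complex balls of dimension $g-1$. This requires two algebraic lemmas.

Let $M\subset\mathbb{C}^{2g}$ be a Lagrangian on which $h$ has signature $(1,g-1)$, so that $\mathbb{C}^{2g}=M\oplus\overline{M}$. Let $M'\subset M$ be a subspace containing a positive vector. For $x,y\in M'$, the product $x\overline{y}$ acts on $M'$ by $u\mapsto-ih(u,y)x$, and these products span a copy of $\mathfrak{gl}(M')$ in $\mathfrak{g}_{\mathbb{C}}$. Its real elements of trace zero form a subalgebra $\mathfrak{su}(M')\subset\mathfrak{g}$, with complexification $\mathfrak{sl}(M')$.

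\begin{lemma}\label{le:su}
Let $\mathfrak{l}$ be a subalgebra of $\mathfrak{g}$. Assume that $\dim M'\geq2$, and that $M'$ is spanned by vectors $x$ with $h(x,x)=0$ and $x\overline{x}\in\mathfrak{l}$. Then $\mathfrak{su}(M')\subset\mathfrak{l}$.
\end{lemma}
\begin{proof}
Two independent such vectors span a plane $M_1$ of signature $(1,1)$. The two corresponding nilpotent elements generate $\mathfrak{su}(M_1)\cong\mathfrak{sl}(2,\mathbb{R})$.

We now add one vector at a time. Suppose that $\mathfrak{su}(M_1)\subset\mathfrak{l}$ and that $x\notin M_1$ is one of the given vectors. Write $x=x_1+x_2$ with $x_1\in M_1$ and $x_2$ orthogonal to $M_1$. Then $h(x_1,x_1)=-h(x_2,x_2)>0$, and
\[ x\overline{x}=(x_1\overline{x}_1+x_2\overline{x}_2)+(x_1\overline{x}_2+x_2\overline{x}_1). \]
Under $\mathfrak{su}(M_1)$, the first term lies in a sum of adjoint and trivial modules. The second lies in the module $\{y\overline{x}_2+x_2\overline{y}:y\in M_1\}\cong M_1$, which has no such constituent. Hence the second term belongs to $\mathfrak{l}$.

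Since $x_1$ is not null, some element of $\mathfrak{su}(M_1)$ maps it to $ix_1$. The real submodule of $M_1$ generated by $x_1$ is therefore a complex subspace, and so equals $M_1$. Thus $\mathfrak{l}$ contains $y\overline{x}_2+x_2\overline{y}$ for all $y\in M_1$. These elements generate $\mathfrak{su}(M_1\oplus\mathbb{C}x_2)$.
\end{proof}

For $F\in\Hg$ and $\xi\in F$, let $\xi^\perp$ denote the $h$-orthogonal complement of $\xi$ in $F$.

\begin{lemma}\label{le:generate}
Let $F\in\Hg$ and let $\mathfrak{l}$ be a subalgebra of $\mathfrak{g}$. Assume that for every $\xi$ in a non-meagre subset of $F$ there is a non-zero $\eta\in\xi^\perp$ with $\xi\eta\in\mathfrak{l}_{\mathbb{C}}$. Then $\mathfrak{l}=\mathfrak{g}$.
\end{lemma}
\begin{proof}
Let $T_\xi=\{\eta\in F:\xi\eta\in\mathfrak{l}_{\mathbb{C}}\}$. On the Zariski open subset of $F$ where $\dim T_\xi$ is minimal, these spaces form a holomorphic vector bundle, whose rank is positive by hypothesis. The inclusion $T_\xi\subset\xi^\perp$ cannot hold on an open set. For otherwise every local holomorphic section would satisfy $h(\eta(\xi),\xi)=0$, and differentiation in $\overline{\xi}$ would give $\eta(\xi)=0$. So the inclusion holds only on a nowhere dense set.

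Thus for a non-meagre set of $\xi$, the space $T_\xi$ contains both a unit vector $\eta\in\xi^\perp$ and a vector $\eta'\notin\xi^\perp$. Rescale $\xi$ to have unit length. After subtracting a multiple of $\eta$, we have $\eta'=c\xi+\eta''$, where $c\neq0$ and $\eta''$ is orthogonal to $\xi$ and $\eta$.

Since $\mathfrak{l}_{\mathbb{C}}$ is invariant under conjugation, it contains $P=[\xi\eta,\overline{\xi}\,\overline{\eta}]$. Direct computation shows that $P$ acts on $F$ as the orthogonal projection onto the span of $\xi$ and $\eta$. Therefore
\[ [P,\xi\eta']-\xi\eta'=c\,\xi^2\in\mathfrak{l}_{\mathbb{C}}. \]
A non-meagre subset of $F$ lies on no quadric, so these squares span the symmetric square $S^2F$. Hence $\mathfrak{l}_{\mathbb{C}}$ contains $S^2F$ and $S^2\overline{F}$, which generate $\mathfrak{g}_{\mathbb{C}}$.
\end{proof}

\begin{theorem}\label{th:small_codim}
If $Z$ has codimension at most $g-2$, then $Z$ is unconfined.
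\end{theorem}
\begin{proof}
Let $Y$ be a countable union of proper subvarieties of $Z$, and suppose that no exit $\varphi$ with $\varphi(0)\notin Y$ is generic. Fix $F\in Z\cap\Hg$ outside $Y$. For non-zero $\xi\in F$ put
\[ M=\mathbb{C}\xi\oplus\overline{\xi^\perp}. \]
This is a Lagrangian on which $h$ has signature $(1,g-1)$. Define an injective morphism
\[ \iota:\mathbb{P}(M)\rightarrow\Lg,\qquad \iota[x]=\mathbb{C}x\oplus\{y\in\overline{M}:\langle x,y\rangle=0\}. \]
Then $\iota[\xi]=F$, and $\iota^{-1}(\Hg)$ is the ball $\{h(x,x)>0\}$. If $h(x,x)=0$, the null space of $\iota[x]$ is spanned by the real and imaginary parts of $x$.

Since $\dim\mathbb{P}(M)=g-1$ and $\Lg$ is smooth, every component of $\iota^{-1}(Z)$ has positive dimension. So $\iota^{-1}(Z)$ contains an irreducible projective curve $\mathcal{C}$ through $[\xi]$. It meets the ball, but being compact it does not lie in the closed ball. On the normalization of $\mathcal{C}$, the boundary of the preimage of the ball therefore contains a real-analytic arc. Lemma \ref{le:exits} gives exits $\varphi(s)=\iota[x(s)]$ at uncountably many points $[x]=[x(0)]$ of $\mathcal{C}$. Since $F\notin Y$, only countably many of these points are mapped into $Y$.

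For such an exit, \eqref{eq:Q} gives $Q(x)=\langle x,x'(0)\rangle=0$, because $M$ is isotropic. So the real and imaginary parts of $x$ are $Q$-orthogonal and of equal length, and $N_\varphi$ is a positive multiple of $x\overline{x}$. By our assumption and countability, a single proper rational subalgebra $\mathfrak{l}_\xi$ contains $x\overline{x}$ for infinitely many null points $[x]\in\mathcal{C}$.

These points have the same linear span $M'$ as the irreducible curve $\mathcal{C}$. Thus $\xi\in M'$ and $\dim M'\geq2$, so $M'$ also contains $\overline{\eta}$ for some non-zero $\eta\in\xi^\perp$. The product $\xi\eta$ lies in $\mathfrak{sl}(M')$. By Lemma \ref{le:su} it belongs to $(\mathfrak{l}_\xi)_{\mathbb{C}}$.

By Baire's theorem, $\mathfrak{l}_\xi$ is the same subalgebra for a non-meagre set of $\xi$. Lemma \ref{le:generate} shows that this subalgebra is $\mathfrak{g}$, a contradiction.
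\end{proof}
\end{subsection}

\begin{subsection}{Varieties with a generic boundary point}
In arbitrary codimension, it is enough to inspect one point.

\begin{theorem}\label{th:one_point}
Assume that the closure of $Z\cap\Hg$ contains a point $F\in\partial\Hg$ whose null space is a line $\mathbb{R}v_0$, with $v_0^2$ generic. Then $Z$ is unconfined.
\end{theorem}
\begin{proof}
Let $\nu:\tilde{Z}\rightarrow Z$ be a resolution of singularities and $O=\nu^{-1}(\Hg)$. By compactness there is a $p\in\partial O$ with $\nu(p)=F$. Use the chart \eqref{eq:chart} at $F$, in which $\sigma$ is now a scalar. The function $\sigma\circ\nu$ vanishes at $p$ and has positive imaginary part on $O$, so it is not constant. By the open mapping theorem, its imaginary part is negative at points arbitrarily close to $p$. Hence $\partial O$ disconnects every small ball about $p$, and has real codimension one in each of them.

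Take a semi-algebraic neighbourhood $U$ of $p$ on which $\im\kappa>0$, and decompose $\partial O\cap U$ into finitely many connected real-analytic manifolds. One of them, say $B$, is a hypersurface with $p$ in its closure. At each point of $\nu(B)$ the null space is a line. It is spanned by the vector $v$ given by \eqref{eq:chart} with
\[ b_1=1,\qquad a_2=-(\im\kappa)^{-1}\im\zeta. \]
This vector is real-analytic on $B$, and tends to a non-zero multiple of $v_0$ at $p$. So for each proper rational subalgebra $\mathfrak{l}$, the condition $v^2\in\mathfrak{l}$ defines a proper real-analytic subset of $B$. Therefore $v^2$ is generic almost everywhere on $B$.

A proper subvariety of $\tilde{Z}$ has real codimension at least two, so it meets $B$ in a set of measure zero. Given $Y$, Lemma \ref{le:exits} now provides an exit $\varphi$ at a point outside $Y$ where $v^2$ is generic. As $N_\varphi$ is a positive multiple of $v^2$, this exit is generic.
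\end{proof}

Call a symmetric matrix $S$ \emph{connected} if the graph on $\{1,\ldots,g\}$ whose edges are the pairs $i\neq j$ with $S_{ij}\neq0$ is connected.

\begin{corollary}\label{co:off_diagonal}
Let $Z$ be the closure in $\Lg$ of an irreducible variety of symmetric matrices which is invariant under the addition of complex diagonal matrices. If this variety contains a matrix $\tau^0$ whose imaginary part is connected, then $Z$ is unconfined.
\end{corollary}
\begin{proof}
Let $S=\im\tau^0$. For $u\in\mathbb{R}^g$ with non-zero entries, there is a unique real diagonal matrix $D(u)$ such that $(S+D(u))u=0$. Writing $x_i=u_i\theta_i$, we have
\begin{equation}\label{eq:laplacian}
 x^t(S+D(u))x=-\sum_{i<j}S_{ij}u_iu_j(\theta_i-\theta_j)^2.
\end{equation}
We claim that $u$ can be chosen so that this form is positive except when $\theta$ is constant.

Number the vertices so that each $j>1$ has a neighbour of smaller index, and let $p(j)$ be its smallest neighbour. The edges $\{p(j),j\}$ form a spanning tree. Take $u_j=\pm\varepsilon^j$, choosing the signs successively so that the terms of \eqref{eq:laplacian} belonging to the tree have positive coefficients. Any other edge $\{i,j\}$ with $i<j$ has $p(j)<i$. The path joining $i$ to $j$ in the tree consists of edges $\{p(l),l\}$ with $l=j$ or $l\leq i$, and in both cases $p(l)+l<i+j$. By the Cauchy-Schwarz inequality, the term belonging to $\{i,j\}$ is $O(\varepsilon)$ times the sum of the terms belonging to the tree. The claim follows for small $\varepsilon$, and it persists for an open set of $u$.

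For such $u$ and any real diagonal $D'$, put $\tau=\tau^0+D'+iD(u)$. Then $\tau+i\delta\,\mathrm{Id}\in Z\cap\Hg$ for $\delta>0$, and the null space of $\tau$ is spanned by $(u,\tau u)$. As $u$ and $D'$ vary, these vectors fill an open subset of $\mathbb{R}^{2g}$. So Theorem \ref{th:one_point} applies.
\end{proof}
\end{subsection}
\end{section}

\begin{section}{Solvability theorems}\label{se:solvability}
\begin{subsection}{From approximate to exact solutions}
The next theorem converts the approximations of Theorem \ref{th:exit_dense} into solutions. No rate of approximation is required.

\begin{theorem}\label{th:exact}
Let $X\subset\Lg\times\Ag$ be an irreducible subvariety of dimension $d+e$, with $e\geq0$. Let $(z_m,w_m)\in X$ with $z_m\in\Hg$, and assume that $w_m$ and $\varpi(z_m)$ converge to the same Hodge generic point $w$. Then, after passing to a subsequence, there are solutions $(z_m',\varpi(z_m'))$ of $X$ such that $\dist(z_m,z_m')\rightarrow0$. They can be chosen so that the set of solutions has dimension $e$ at each of them.
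\end{theorem}
\begin{proof}
Choose $x\in\varpi^{-1}(w)$ and $\gamma_m\in\Lambda$ with $\gamma_mz_m\rightarrow x$. Fix a projective compactification $\overline{\Ag}$, and let $X_m$ be the closure of $(\gamma_m\times\mathrm{id})X$ in $\Lg\times\overline{\Ag}$. The symplectic group acts linearly in the Pl\"ucker embedding, so the $X_m$ all have the same degree. By compactness of the Chow variety, a subsequence converges in the Hausdorff metric to an algebraic set $X_\infty$ of pure dimension $d+e$ (see \cite{Chirka}). It contains $p=(x,w)$, which is the limit of the points $p_m=(\gamma_mz_m,w_m)\in X_m$.

Now $p$ is a solution of $X_\infty$, and by Corollary \ref{co:proper} the set of solutions has dimension $e$ at $p$. Choose local coordinates at $p$. Let $\Phi$ be a holomorphic map into $\mathbb{C}^{d+e}$ whose first $d$ components define the graph of $\varpi$, and whose last $e$ components are linear functions making $p$ an isolated zero of $\Phi$ on $X_\infty$.

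Let $B$ be a ball about $p$, so small that $p$ is the only zero of $\Phi$ on $X_\infty\cap\mathrm{cl}(B)$. There is an $\varepsilon>0$ such that $|\Phi|>\varepsilon$ on $X_m\cap\partial B$ for all large $m$. Hence
\[ \Phi:X_m\cap B\cap\{|\Phi|<\varepsilon\}\longrightarrow\{\omega\in\mathbb{C}^{d+e}:|\omega|<\varepsilon\} \]
is proper. Its fibres are compact analytic subsets of $B$, so they are finite. Its domain has pure dimension $d+e$, and contains $p_m$ for large $m$. By Remmert's proper mapping theorem it is onto.

Thus $\Phi$ has an isolated zero on $X_m\cap B$. This is a solution $(x_m,\varpi(x_m))$ of $X_m$, at which the set of solutions has dimension exactly $e$. Since $B$ is arbitrarily small, we may arrange that $x_m\rightarrow x$. Put $z_m'=\gamma_m^{-1}x_m$.
\end{proof}
\end{subsection}

\begin{subsection}{Equations in periods and moduli}
\begin{theorem}\label{th:mixed}
Let $X\subset\Lg\times\Ag$ be an irreducible subvariety with $\dim X\geq d$, whose projection to $\Ag$ contains a Hodge generic point. Let $Z$ be the Zariski closure of its projection to $\Lg$. If $Z$ is unconfined, then the solutions of $X$ are Zariski dense in $X$. In particular this holds whenever $Z$ meets $\Hg$ and has codimension at most $g-2$.
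\end{theorem}
\begin{proof}
Let $X'$ be a proper subvariety of $X$. Choose countably many proper subvarieties $X_j$ of $X$ whose union contains the following: $X'$, the preimages of all proper special subvarieties of $\Ag$, and the locus where $X\rightarrow Z$ is not a submersion of smooth varieties.

For $F\in Z$ outside a countable union $Y$ of proper subvarieties, the fibre of $X$ over $F$ is non-empty, and it meets each $X_j$ in a set of dimension less than $\dim X-\dim Z$. Such a fibre contains a point lying on no $X_j$. Choose a generic exit $\varphi$ with $F=\varphi(0)\notin Y$, and such a point $(F,w)$. Then $w$ is Hodge generic, and $\varphi$ lifts to a holomorphic map $(\varphi,\psi)$ into $X$ with $\psi(0)=w$.

Take $s_m$ as in Theorem \ref{th:exit_dense}, and apply Theorem \ref{th:exact} to the points $(\varphi(s_m),\psi(s_m))$. By \eqref{eq:same_limit}, the resulting solutions converge to $(F,w)\notin X'$. So some solution lies outside $X'$. The last statement follows from Theorem \ref{th:small_codim}.
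\end{proof}

When the conditions on the periods and on the moduli are separate, we obtain density in the ordinary topology.

\begin{theorem}\label{th:product}
Let $Z\subset\Lg$ be unconfined of codimension $c$, and let $Z'$ be a proper subvariety of $Z$. Let $W\subset\Ag$ be an irreducible subvariety with $\dim W\geq c$. Then every Hodge generic point $w\in W$ is a limit of points $\varpi(z)\in W$ with $z\in(Z\setminus Z')\cap\Hg$, such that $Z\cap\varpi^{-1}(W)$ has dimension $\dim W-c$ at $z$.
\end{theorem}
\begin{proof}
Choose a generic exit $\varphi$ with $\varphi(0)\notin Z'$, and take $s_m$ as in Theorem \ref{th:exit_dense}. Apply Theorem \ref{th:exact} to $X=Z\times W$ and the points $(\varphi(s_m),w)$. The points $z_m'$ converge to $\varphi(0)$ by \eqref{eq:same_limit}, so they eventually avoid $Z'$.
\end{proof}
\end{subsection}

\begin{subsection}{Period matrices of Riemann surfaces}
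We can now prove the main result on Riemann surfaces.

\begin{theorem}\label{th:surfaces}
Let $Z\subset\Lg$ be an irreducible subvariety of codimension $c$ which meets $\Hg$, and let $Z'$ be a proper subvariety of $Z$. Assume that either
\begin{enumerate}
 \item[$(1)$] $c\leq g-2$, or
 \item[$(2)$] $c\leq3g-3$ and $Z$ is unconfined, for instance by Theorem \ref{th:one_point} or Corollary \ref{co:off_diagonal}.
\end{enumerate}
Then the points $C\in\mathcal{T}_g$ such that $\Per(C)\in Z\setminus Z'$, and at which $\Per^{-1}(Z)$ has dimension $3g-3-c$, have dense image in $\mathcal{M}_g$.
\end{theorem}
\begin{proof}
By Theorem \ref{th:small_codim}, $Z$ is unconfined in both cases. The points $C_0\in\mathcal{T}_g$ for which $w=\varpi(\Per(C_0))$ is Hodge generic and lies in $\mathsf{J}^\circ$ are dense. Fix one, and apply Theorem \ref{th:product} with $W=\mathsf{J}$. We obtain $z_m\in Z\setminus Z'$ with $\varpi(z_m)\in\mathsf{J}$ and $\varpi(z_m)\rightarrow w$.

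Since $\varpi\circ\Per$ is a local biholomorphism onto $\mathsf{J}^\circ$ near $C_0$, for large $m$ we have $\varpi(z_m)=\varpi(\Per(C_m))$, where $C_m\rightarrow C_0$. After a change of marking, $C_m$ has period matrix $z_m$. Near the resulting point of $\mathcal{T}_g$, the period map identifies $\Per^{-1}(Z)$ with $Z\cap\varpi^{-1}(\mathsf{J})$, which gives the dimension.
\end{proof}

\begin{corollary}\label{co:nullstellensatz}
Let $P_0,P_1,\ldots,P_{g-2}$ be complex polynomials in the entries of a symmetric $g\times g$ matrix. If the system
\[ P_1(\tau)=\cdots=P_{g-2}(\tau)=0,\qquad P_0(\tau)\neq0 \]
has a solution in $\Hg$, then it is satisfied by the period matrix of a compact Riemann surface of genus $g$. The surfaces which have such a period matrix are dense in $\mathcal{M}_g$.
\end{corollary}
\begin{proof}
An irreducible component of $\{P_1=\cdots=P_{g-2}=0\}$ through the given solution has codimension at most $g-2$. Let $Z$ be its closure, and $Z'$ the closure of its intersection with $\{P_0=0\}$.
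\end{proof}

\begin{corollary}
Prescribe complex values for at most $3g-3$ entries $\tau_{ij}$ with $i<j$. If the remaining pairs $i<j$ form a connected graph on $\{1,\ldots,g\}$, then the surfaces having a period matrix with these entries are dense in $\mathcal{M}_g$. In particular, for $g\leq8$ a dense set of surfaces have a tridiagonal period matrix.
\end{corollary}
\begin{proof}
Corollary \ref{co:off_diagonal} applies, as one sees by giving each remaining entry the value $\sqrt{-1}$. For the last claim, observe that $(g-1)(g-2)/2\leq3g-3$ when $g\leq8$.
\end{proof}

\begin{remark}
Neither bound in Theorem \ref{th:surfaces} can be raised. For the first, this is shown by \eqref{eq:wirtinger}. For the second, let $c>3g-3$. The map $(\gamma,C)\mapsto\gamma^{-1}\Per(C)$ from $G\times\mathcal{T}_g$ to $\Hg$ is a submersion, so the preimage of $Z$ has real dimension less than $\dim_{\mathbb{R}}G$. Hence $\gamma Z$ contains no period matrix for almost every $\gamma\in G$. On the other hand, if $Z$ satisfies the hypothesis of Theorem \ref{th:one_point}, then so does almost every $\gamma Z$.
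\end{remark}
\end{subsection}
\end{section}

\begin{section}{Schiffer operators: kernels and cokernels}\label{se:Schiffer}
In this section, disjoint quasicircles $\Gamma_1,\ldots,\Gamma_n$ separate $\mathscr{R}$ into connected surfaces $\riem_1$ and $\riem_2$, each of which borders every curve. The triple $(g_1,g_2,n)$ determines this configuration up to homeomorphism, and we call it the \emph{type}. We have $g=g_1+g_2+n-1$.

\begin{subsection}{The kernel and the period matrix}
We quote the following from \cite[Sections 4.2 and 4.3]{SS1}.

\begin{theorem}[Schippers and Staubach]\label{th:SS}
The operator $\mathbf{T}_{1,2}$ is Fredholm of index $g_1-g_2$. Its kernel has the same dimension as the space of holomorphic one-forms on $\mathscr{R}$ which are exact on $\riem_2$.
\end{theorem}

Choose a canonical homology basis $A_j,B_j$ as follows. The first $g_1$ pairs lie in $\riem_1$, the next $g_2$ pairs lie in $\riem_2$, and the last $n-1$ cycles $A_j$ are $\Gamma_1,\ldots,\Gamma_{n-1}$. Let $\beta(\tau)$ be the block of $\tau$ formed by the columns $1,\ldots,g_1$ and the rows $g_1+1,\ldots,g_1+g_2$.

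\begin{lemma}\label{le:rank}
If $\tau$ is the period matrix of $\mathscr{R}$ in this basis and $r$ is the rank of $\beta(\tau)$, then
\[ \dim\operatorname{Ker}\mathbf{T}_{1,2}=g_1-r,\qquad\dim\operatorname{Coker}\mathbf{T}_{1,2}=g_2-r. \]
\end{lemma}
\begin{proof}
The homology of $\riem_2$ is generated by its $g_2$ pairs of cycles and by curves parallel to $\Gamma_1,\ldots,\Gamma_{n-1}$. So the holomorphic form with $A$-periods $a$ and $B$-periods $\tau a$ is exact on $\riem_2$ if and only if $a=(a',0,0)$, with $a'\in\mathbb{C}^{g_1}$ and $\beta(\tau)a'=0$. Now apply Theorem \ref{th:SS}.
\end{proof}

Fix a topological configuration of the given type, with such a basis, on the reference surface of $\mathcal{T}_g$. Every point of $\mathcal{T}_g$ then carries a configuration of this type by analytic curves, in the prescribed isotopy class. By Lemma \ref{le:rank}, the two dimensions depend only on the point of $\mathcal{T}_g$.
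\end{subsection}

\begin{subsection}{The possible dimensions}
\begin{theorem}\label{th:BN}
Let $g_1,g_2\geq1$ and $0\leq r\leq\min(g_1,g_2)$, and put $k_1=g_1-r$, $k_2=g_2-r$. Let $\mathcal{K}\subset\mathcal{T}_g$ be the set where the kernel and cokernel of $\mathbf{T}_{1,2}$ have dimensions $k_1$ and $k_2$.
\begin{enumerate}
 \item[$(1)$] If $n=1$ and $r=0$, then $\mathcal{K}$ is empty.
 \item[$(2)$] In all other cases, if $k_1k_2\leq3g-3$, then $\mathcal{K}$ is non-empty. The points at which it has dimension $3g-3-k_1k_2$ have dense image in $\mathcal{M}_g$.
 \item[$(3)$] If $k_1k_2\geq3g-3$, then every point of $\mathcal{K}$ with Hodge generic Jacobian is isolated in $\mathcal{K}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Claim (1) is classical. The period matrix would be block diagonal, so the theta function would factor. This is impossible, since by Riemann's theorem the theta divisor of a Jacobian is irreducible \cite{FK}.

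Let $Z$ be the closure of $\{\tau:\operatorname{rank}\beta(\tau)\leq r\}$, and $Z'$ the closure of the set where the rank is less than $r$. Then $Z$ is irreducible of codimension $k_1k_2$, and $\mathcal{K}=\Per^{-1}(Z\setminus Z')$ by Lemma \ref{le:rank}. The rank condition does not involve the diagonal entries.

If $r\geq1$, the matrix with all entries equal to $i$ lies in $Z$ and has connected imaginary part. If $r=0$ and $n\geq2$, replace the block $\beta$ of this matrix, and its transpose, by zero. The imaginary part remains connected, because the last index is joined to all the others. So $Z$ is unconfined by Corollary \ref{co:off_diagonal}, and (2) follows from Theorem \ref{th:surfaces}.

Claim (3) follows from Corollary \ref{co:proper} applied to $Z\times\mathsf{J}$, since the period map has discrete fibres.
\end{proof}

This gives the answer to the question raised in \cite[Section 4.3]{SS1}.

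\begin{corollary}
The dimensions of the kernel and cokernel of $\mathbf{T}_{1,2}$ are the same for all configurations of type $(g_1,g_2,n)$ if and only if $\min(g_1,g_2)=0$, or $n=\min(g_1,g_2)=1$.
\end{corollary}
\begin{proof}
Let $m=\min(g_1,g_2)$. If $m=0$, then $r=0$. If $n=m=1$, then $r=1$ by Theorem \ref{th:BN}(1). In the remaining cases both $r=m$ and $r=m-1$ occur, by Theorem \ref{th:BN}(2). Indeed the corresponding values of $k_1k_2$ are $0$ and $|g_1-g_2|+1\leq3g-3$.
\end{proof}

The smallest type in which the dimensions vary is $(1,1,2)$, in genus three. Theorem \ref{th:BN} lists all the possible dimensions when $n\geq2$ and $g_1g_2\leq3g-3$, and also when $n=1$ and $(g_1-1)(g_2-1)\leq3g-3$. Beyond the threshold, special surfaces can still have a large kernel.

\begin{example}
Let $\mathscr{R}'$ have genus $k$, and let $D\subset\mathscr{R}'$ be a disk. Let $\mathscr{R}\rightarrow\mathscr{R}'$ be a double cover which is trivial outside $D$ and is branched at $4k+2$ points of $D$. Then $g=4k$, and the preimage of $D$ is connected of genus $2k$. Inside it choose a subsurface $\riem_2$ of genus $2k$ with one boundary curve. This gives a configuration of type $(2k,2k,1)$. The pull-backs of the holomorphic one-forms on $\mathscr{R}'$ are exact on $\riem_2$, so the kernel and cokernel have dimension at least $k$. For $k\geq12$ we have $k^2>3g-3$.
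\end{example}

Two questions are not settled here. We have not determined all pairs $(k_1,k_2)$ which occur when $k_1k_2>3g-3$. By Theorem \ref{th:BN}(3), these can arise only from isolated points of $\mathcal{K}$ or from Jacobians on proper special subvarieties. Also, in codimension between $g-1$ and $3g-3$ our condition on $Z$ is only a sufficient one, and it remains to classify the varieties in this range which contain no period matrix.
\end{subsection}
\end{section}

\end{document}
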